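\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cpi}{\mathcal{C}_{\pi}}
\newcommand{\Cpiq}{\mathcal{C}_{\pi}^{q}}
\newcommand{\Cen}{\mathrm{C}}
\newcommand{\Nor}{\mathrm{N}}
\newcommand{\Zen}{\mathrm{Z}}

\begin{document}

\title{Unique roots and the profinite Lasserre theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Segal's criterion for a virtually soluble profinite
group of finite rank to be finitely axiomatizable. The proof rests on the
Frattini argument and the uniqueness of roots in uniform groups, and it does
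not need solubility.
\end{abstract}

\section{Introduction}

Segal \cite{S} solved Problem 1 of \cite{NST} by showing that, for suitable
virtually soluble profinite groups, finite axiomatizability is decided by the
centres of the open subgroups. Here we reach the same conclusion without using
the structure of soluble groups. The terminology is as follows.

\begin{itemize}
\item $\pi$ is a finite set of primes and $q$ is a $\pi$-number. The class
$\Cpi$ consists of the pronilpotent pro-$\pi$ groups. The class $\Cpiq$
consists of the profinite groups $G$ having an open normal subgroup
$M\in\Cpi$ with $G^{q}\leq M$.

\item $L$ is either the first-order language of groups $L_{\mathrm{gp}}$, or
its expansion $L_{\pi}$ by symbols $P_{\lambda}$ for the power maps
$g\mapsto g^{\lambda}$, where $\lambda\in\Z_{\pi}=\prod_{p\in\pi}\Z_{p}$ (see
Remark 4).

\item An $L$\emph{-presentation} of $G$ in $\Cpiq$ consists of a finite
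generating tuple $\mathbf{g}$ of $G$ and an $L$-formula $\psi$ true of
$\mathbf{g}$, with this property: whenever $H\in\Cpiq$ and
$H\models\psi(\mathbf{h})$, some epimorphism $G\rightarrow H$ takes
$\mathbf{g}$ to $\mathbf{h}$.

\item $G$ has \emph{finite rank} if the number of (topological) generators
needed for its closed subgroups is bounded.

\item $G$ is \emph{finitely axiomatizable} (FA) if it is, up to isomorphism,
the only profinite group satisfying some $L$-sentence.

\item The \emph{OS condition} on $G$ requires each element of the centre
$\Zen(G)$ to have finite order modulo the derived group $G'$.
\end{itemize}

\begin{theorem}
\label{main}Let $G\in\Cpiq$ be a group of finite rank that has an
$L$-presentation in $\Cpiq$. Then $G$ is FA if and only if all its open
subgroups satisfy the OS condition.
\end{theorem}

\noindent\textbf{Remarks}

\begin{enumerate}
\item The main theorem of \cite{S} is this statement with the further
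hypothesis that $G$ be virtually soluble.

\item The proof of `if' in \cite{S} uses linearity, the Lie--Kolchin theorem,
definability of the Fitting subgroup, chains of modules with fixed-point-free
action, and iterated FC-centres. It also needs the nilpotent case, and finite
axiomatizability within $\Cpi$, from \cite{NST}. We use none of these. The new
step is Lemma \ref{key}, by which three simple axioms force a profinite group
into $\Cpi$.

\item The plan for `if' is that of \cite{NST} and \cite{S}: force a model into
$\Cpiq$, with the OS condition removing a central $\pi'$-factor, and then show
that the epimorphism given by the presentation is injective. Testing
generation modulo the Frattini subgroup is a device of \cite{NST}, and our
injectivity argument resembles one used for modules in \cite{S2}, \S 2.

For `only if', the idea of absorbing an ultraproduct of finite modules in a
divisible module is due to Oger and Sabbagh \cite{OS}, \cite{O}, and the
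coefficient ring $R$ comes from \cite{S}. We split the ultrapower of $G$
itself, by Gasch\"{u}tz's averaging \cite{G}. This dispenses with the virtual
direct decomposition, the auxiliary overgroup and the definability argument of
\cite{S}.

\item The language $L_{\pi}$ needs a word of explanation. In a group that is
not pro-$\pi$, the power $g^{\lambda}$ makes sense only after $\lambda$ has
been lifted to $\widehat{\Z}$. We allow a model to carry any choice of lifts.
If one insisted on the lifts that vanish outside $\pi$, then `only if' would
be false for $L_{\pi}$, even for abelian groups: the sentence
$\forall x.\,P_{1}(x)=x$ would say that the group is pro-$\pi$, making $\Z_{p}$
FA for $\pi=\{p\}$. The convention has no effect on `if', or on either
direction for $L_{\mathrm{gp}}$.
\end{enumerate}

The corresponding criterion for virtually polycyclic abstract groups is
Lasserre's theorem \cite{L}. The wider context is described in \cite{NST}.

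\section{Preliminary observations}

We write $X^{\{n\}}$ for the \emph{set} of $n$th powers in a group $X$, and
$\Phi(X)$ for the Frattini subgroup of a profinite group $X$. Throughout,
\[
m=\prod_{p\in\pi}p.
\]
We use elementary profinite Sylow and Frattini theory (\cite{RZ}, \S\S 2.3,
2.8). In particular, if $N$ is a closed normal subgroup of $X$, then
$\Phi(N)\leq\Phi(X)$, and $X=\Nor_{X}(P)N$ for each Sylow subgroup $P$ of $N$
(the \emph{Frattini argument}).

We also need three textbook facts about pro-$p$ groups.

\begin{itemize}
\item A pro-$p$ group of finite rank has a characteristic open uniform
subgroup (\cite{DDMS}, Cor.\ 4.3).

\item In a uniform pro-$p$ group $P$ the map $x\mapsto x^{p}$ is injective,
each $P^{\{p^{k}\}}$ is an open subgroup, and $P^{\{p\}}=\Phi(P)$
(\cite{DDMS}, Thm.\ 3.6 and Lemma 4.10).

\item The derived group of a $c$-generator pro-$p$ group is closed, and each
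of its elements is a product of $c$ commutators (\cite{DDMS}, Prop.\ 1.19 and
its proof).
\end{itemize}

Call a group $U$ \emph{$\pi$-uniform} if $U=\prod_{p\in\pi}U_{p}$, where each
$U_{p}$ is a (possibly trivial) uniform pro-$p$ group. Then $U$ is
torsion-free, and $U^{\{n\}}$ is an open subgroup of $U$ for every $n\geq1$.
By the first fact, if $G\in\Cpiq$ has finite rank then every open subgroup of
$G$ contains a $\pi$-uniform open normal subgroup of $G$.

\begin{lemma}
\label{key}Let $V$ be a profinite group and $p$ a prime. Suppose that the map
$x\mapsto x^{p}$ is injective on $V$ and that $V^{\{p\}}$ is a subgroup. If
$Q$ is a Sylow subgroup of $V$ for a prime other than $p$, then
\[
V=\Cen_{V}(Q)\,V^{\{p\}}.
\]
\end{lemma}

\begin{proof}
The subgroup $V^{\{p\}}$ is closed and normal, and contains every
$p'$-element. In particular it contains $Q$, so $V=\Nor_{V}(Q)V^{\{p\}}$ by
the Frattini argument. Each element of $\Nor_{V}(Q)$ is the product of a
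$p$-element and a $p'$-element of $\Nor_{V}(Q)$. It is therefore enough to
show that a $p$-element $g\in\Nor_{V}(Q)$ centralizes $Q$.

Let $N$ be an open normal subgroup of $V$. Choose $k$ with $g^{p^{k}}\in N$,
and put $S=\overline{\langle g^{p^{k}}\rangle}$. Then $S$ is a Sylow pro-$p$
subgroup of $(Q\cap N)S=QS\cap N$, which is normal in $QS$. A second Frattini
argument gives
\[
Q=\Nor_{Q}(S)(Q\cap N).
\]
If $x\in\Nor_{Q}(S)$ then $[x,S]\subseteq Q\cap S=1$. Hence
$(g^{x})^{p^{k}}=g^{p^{k}}$, and $g^{x}=g$ by uniqueness of roots. Thus
$[Q,g]\subseteq N$. As $N$ was arbitrary, $[Q,g]=1$.
\end{proof}

\section{`Only if'}

Since $G$ is a pro-$\pi$ group, this direction follows from

\begin{theorem}
Let $G\in\Cpiq$ have finite rank, and suppose that the OS condition fails in
an open subgroup $H$. Then every $L$-sentence $\sigma$ true in $G$ has a
profinite model that is not pro-$\pi$.
\end{theorem}

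\begin{proof}
Take a $\pi$-uniform open normal subgroup $U$ of $G$ inside $H$, and put
$F=G/U$ and $n=|F|$. If $z\in\Zen(H)$ has infinite order modulo $H'$, then
$z^{n}\in\Zen(U)$ has infinite order modulo $U'$. So does its $p$-component,
for some $p\in\pi$. Hence $\Zen(U_{p})\cap U'$ spans a proper submodule of the
$\Q_{p}F$-module $\Zen(U_{p})\otimes_{\Z_{p}}\Q_{p}$. This submodule has a
complement, by Maschke's theorem. Intersecting the complement with
$\Zen(U_{p})$, we obtain $A\lhd G$ with
\[
A\leq\Zen(U_{p}),\qquad A\cap U'=1,\qquad A\cong\Z_{p}^{r},\quad r\geq1.
\]

\emph{The models.} For each symbol $P_{\lambda}$ in $\sigma$, write
$\lambda=j+n\mu$ with $j\in\Z$ and $\mu\in\Z_{\pi}$. (When
$L=L_{\mathrm{gp}}$, everything concerning $\lambda$ and $\mu$ may be
skipped.) Let $R$ be the subring of $\Z_{p}$ generated by the $p$-components
$\mu_{p}$ of these $\mu$ and the entries of the matrices by which $F$ acts on
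$A=\Z_{p}^{r}$. For any $R$-module $X$, these matrices make $X^{r}$ an
$RF$-module.

List the non-zero elements of $R$ as $a_{1},a_{2},\ldots$, and choose primes
$\ell_{i}$ and ring homomorphisms
\[
\varphi_{i}:R\rightarrow\F_{\ell_{i}}\quad\text{with}\quad
\varphi_{i}(ma_{1}\cdots a_{i})\neq0.
\]
To see that these exist, note that by the Nullstellensatz the finitely
generated ring $R[1/(ma_{1}\cdots a_{i})]$ maps to a number field, and hence
to a ring $\Z[\alpha,1/b]$ with $\alpha$ an algebraic integer and $b$ a
positive integer. The minimal polynomial of $\alpha$, like any non-constant
integer polynomial, has a root modulo infinitely many primes. Any one of these
not dividing $b$ will serve as $\ell_{i}$.

As $\ell_{i}\notin\pi$, the profinite group
\[
G_{i}=\F_{\ell_{i}}^{r}\rtimes G
\]
is not pro-$\pi$; here $G$ acts through $F$. For $G_{i}$ we lift $\mu$ to
$\widehat{\mu}\in\widehat{\Z}$ with
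$\widehat{\mu}\equiv\varphi_{i}(\mu_{p})\pmod{\ell_{i}}$, and $\lambda$ to
$j+n\widehat{\mu}$. Then in $G_{i}$, as in $G$,
\begin{equation}
P_{\lambda}(x)=x^{j}(x^{n})^{\mu},\label{power}
\end{equation}
and on $\F_{\ell_{i}}^{r}$, as on $A$, the map $y\mapsto y^{\mu}$ is
multiplication by $\mu_{p}\in R$.

Fix a non-principal ultrafilter $\omega$ on $\mathbb{N}$, denote ultrapowers
by $^{\ast}$, and put $B=\prod_{i}\F_{\ell_{i}}/\omega$. Then
$\prod_{i}G_{i}/\omega=B^{r}\rtimes G^{\ast}$, where $G^{\ast}$ acts through
$G^{\ast}/U^{\ast}=F$. We shall construct an isomorphism
\[
B^{r}\rtimes G^{\ast}\cong G^{\ast}
\]
that respects the symbols in $\sigma$. By \L o\'{s}'s theorem, some $G_{i}$
then satisfies $\sigma$.

\medskip

\emph{Absorbing $B^{r}$.} Let $K$ be the field of fractions of $R$; it is
countable. The $\varphi_{i}$ embed $R$ in the field $B$, so $B$ is a $K$-space
of dimension at most $2^{\aleph_{0}}$. The module
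$J=\bigcap_{k}p^{k}(\Z_{p})^{\ast}$ contains the class of the sequence
$(p^{i})$. It is thus a non-zero $\Q_{p}$-space, and has $K$-dimension at
least $2^{\aleph_{0}}$. So $B\oplus J\cong J$ as $R$-modules. Putting
$D=J^{r}\leq A^{\ast}$, we have $D\lhd G^{\ast}$ and
\begin{equation}
B^{r}\oplus D\cong D\quad\text{as }RF\text{-modules}.\label{absorb}
\end{equation}

\emph{Splitting over $D$.} Since $A\cap U'=1$, the natural map from $U^{\ast}$
to the $R$-module $(U_{p}/U_{p}')^{\ast}$ is injective on $D$. Being a
$K$-space, $D$ is an injective $R$-module, so its image is a direct summand.
Projection gives a homomorphism $\rho:U^{\ast}\rightarrow D$ that is the
identity on $D$ and satisfies $\rho(y^{\mu})=\mu_{p}\rho(y)$.

Choose a representative $t_{f}\in G$ for each $f\in F$. For $g\in G^{\ast}$,
with image $\bar{g}\in F$, define
\[
\delta(g)=\frac{1}{n}\sum_{f\in F}
\rho\bigl(t_{f}\,g\,t_{f\bar{g}}^{-1}\bigr)\cdot f\bar{g}\ \in D.
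\]
Writing $t_{f}gh\,t_{f\bar{g}\bar{h}}^{-1}
=(t_{f}g\,t_{f\bar{g}}^{-1})(t_{f\bar{g}}h\,t_{f\bar{g}\bar{h}}^{-1})$, we see
that $\delta(gh)=\delta(g)\cdot\bar{h}+\delta(h)$. Also $\delta$ is the
identity on $D$, and $\delta(y^{\mu})=\mu_{p}\delta(y)$ for $y\in U^{\ast}$.
Hence $T=\delta^{-1}(0)$ is a complement to $D$ in $G^{\ast}$, and
$T_{0}=T\cap U^{\ast}$ is closed under $y\mapsto y^{\mu}$. Now (\ref{absorb})
gives
\[
B^{r}\rtimes G^{\ast}=(B^{r}\oplus D)\rtimes T\cong D\rtimes T=G^{\ast}.
\]

All $n$th powers on the left lie in the subgroup
$(B^{r}\oplus D)\times T_{0}$, where $y\mapsto y^{\mu}$ acts componentwise.
Our isomorphism is $R$-linear on the first factor and the identity on the
second, so on this subgroup it commutes with $y\mapsto y^{\mu}$. By
(\ref{power}) it respects each $P_{\lambda}$ in $\sigma$.
\end{proof}

\section{Proof of Theorem \ref{main}, `if'}

Given a positive integer $c$ and a $\pi$-number $e$, consider the following
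axioms for a group $V$. Each is a sentence of $L_{\mathrm{gp}}$.

\begin{enumerate}
\item[(a)] For each $p\in\pi$, the map $x\mapsto x^{p}$ is injective and
$V^{\{p\}}$ is a subgroup.

\item[(b)] Two elements $x,y$ commute provided that, for each $p\in\pi$, at
least one of $\Cen_{V}(x)V^{\{p\}}$ and $\Cen_{V}(y)V^{\{p\}}$ equals $V$.

\item[(c)] If $z\in\Zen(V)$ then $z^{e}$ is a product of $c$ commutators.
\end{enumerate}

\begin{proposition}
\label{axioms}\emph{(i)} A $\pi$-uniform group $U$ with the OS condition
satisfies \emph{(a)--(c)} for suitable $c$ and $e$.

\emph{(ii)} A profinite group $V$ satisfying \emph{(a)--(c)} belongs to $\Cpi$.
\end{proposition}

\begin{proof}
(i) Axiom (a) holds in each factor of $U$, hence in $U$. If
$\Cen_{U}(x)U^{\{p\}}=U$, then projecting to $U_{p}$ gives
$\Cen_{U_{p}}(x_{p})\Phi(U_{p})=U_{p}$, so the component $x_{p}$ is central.
Thus under the hypothesis of (b), one of $x_{p},y_{p}$ is central for each
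$p$, and $xy=yx$. The image of $\Zen(U)$ in $U/U'$ is a finitely generated
periodic abelian pro-$\pi$ group, and so is finite. Axiom (c) holds with $e$
its order and $c$ the size of a generating set of $U$.

(ii) Let $x$ be an $s$-element and $y$ a $t$-element of $V$, where $s$ and $t$
are primes. By (a) and Lemma \ref{key}, we have $\Cen_{V}(x)V^{\{p\}}=V$ for
all $p\in\pi\smallsetminus\{s\}$, and $\Cen_{V}(y)V^{\{p\}}=V$ for all
$p\in\pi\smallsetminus\{t\}$. So by (b), $x$ and $y$ commute unless
$s=t\in\pi$.

It follows that $V$ is the Cartesian product of its Sylow subgroups, and that
those for primes outside $\pi$ are abelian. That is, $V=P\times Q$ with
$P\in\Cpi$ and $Q$ an abelian pro-$\pi'$ group. If $z\in Q$ then
$z^{e}\in Q\cap P=1$ by (c), and so $z=1$.
\end{proof}

Now let $G$ be as in Theorem \ref{main}, with $L$-presentation
$(\mathbf{g},\psi)$, and assume that its open subgroups satisfy the OS
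condition. Choose open normal subgroups $U\leq M$ of $G$ such that $U$ is
$\pi$-uniform, $M\in\Cpi$ and $G^{q}\leq M$. Fix $c$ and $e$ so that $U$
satisfies (a)--(c).

Put $n=|G:U|$. Then $U^{\{n\}}\subseteq G^{\{n\}}\subseteq U$. Each coset of
$U^{\{n\}}$ in $U$ is open, and so contains a word in $\mathbf{g}$. Hence
\begin{equation}
U=\bigcup_{i=1}^{k}w_{i}(\mathbf{g})G^{\{n\}}\label{defU}
\end{equation}
for some group words $w_{1},\ldots,w_{k}$. Let $\sigma_{G}$ say of a group $H$
that it contains a tuple $\mathbf{h}$ such that

\begin{itemize}
\item $V:=\bigcup_{i=1}^{k}w_{i}(\mathbf{h})H^{\{n\}}$ is a normal subgroup
satisfying (a)--(c);

\item $W:=V^{\{m\}}$ is a normal subgroup, and $H/W$ is isomorphic to the
finite group $G/U^{\{m\}}$;

\item $\psi(\mathbf{h})$ holds.
\end{itemize}

\noindent This is an $L$-sentence, and it is true in $G$. Let $H$ be a
profinite group satisfying it. We show that $H\cong G$.

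\medskip

\emph{First, $H\in\Cpiq$.} The subgroups $V$ and $W$ are compact and of finite
index, hence open. Proposition \ref{axioms}(ii) gives $V\in\Cpi$, and
therefore
\[
W\leq\Phi(V)\leq\Phi(H).
\]
Let $M_{1}/W$ correspond to $M/U^{\{m\}}$ under an isomorphism
$H/W\cong G/U^{\{m\}}$. Then $M_{1}$ is an open normal pro-$\pi$ subgroup of
$H$ containing $H^{q}$, and $M_{1}/W$ is nilpotent. If $P$ is a Sylow subgroup
of $M_{1}$ then $PW\lhd H$, so $H=\Nor_{H}(P)W$ by the Frattini argument. As
$W\leq\Phi(H)$, this gives $P\lhd H$. Thus $M_{1}\in\Cpi$ and $H\in\Cpiq$.

\medskip

The presentation now supplies an epimorphism $\theta:G\rightarrow H$ taking
$\mathbf{g}$ to $\mathbf{h}$.

\medskip

\emph{Second, $\theta$ is injective.} By (\ref{defU}) we have $\theta(U)=V$,
so $\theta(U^{\{m\}})=W$. Since $G/U^{\{m\}}$ and $H/W$ have the same finite
order, $\ker\theta\leq U^{\{m\}}$. Let $x\in\ker\theta$, and write $x=u^{m}$
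with $u\in U$. Then $\theta(u)\in V$ and $\theta(u)^{m}=1$, so
$u\in\ker\theta$ by (a). Repeating this, we find that $x$ is an $m^{j}$th
power for every $j$. As $G$ is a pro-$\pi$ group, $x=1$.

Thus $\theta$ is an isomorphism, and $G$ is FA.\ \rule{0.5em}{0.5em}

\end{document}
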